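\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\cms}{\textsf{CMS}}
\newcommand{\bms}{\textsf{BMS}}
\newcommand{\mms}{\textsf{MMS}}
\DeclareMathOperator{\conv}{conv}

\title{Schedulability of Bounded-Rate Multi-Mode Systems by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bounded-rate multi-mode system, a scheduler repeatedly selects a mode and a
duration, and an environment selects a velocity from a polytope attached to that
mode. Alur, Forejt, Moarref, and Trivedi proved that, from an interior point of
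a bounded convex set, the scheduler can stay in the set forever exactly when he
can do so against every fixed choice of one vertex per mode. We give a short
proof: take an invariant polytope for each fixed choice, and average these
polytopes. The proof uses no separating hyperplanes and no bookkeeping along the
play. It also applies to starting states on the boundary, with no induction over
faces, and for every bounded convex safety set. Positional determinacy and
co-NP completeness follow.
\end{abstract}

\section{Introduction}

Many control tasks consist of switching among a few operating modes so that some
continuous quantities remain in a safe range. In green scheduling~\cite{NBMP11},
for instance, the quantities are room temperatures and the modes are the
settings of the heating equipment that respect a limit on peak demand.

In a \emph{constant-rate multi-mode system} (\cms), each mode moves the state
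with one known velocity. Alur, Trivedi, and Wojtczak~\cite{ATW12} showed that
such a system can be kept in a bounded convex set, from an interior state, if
and only if the zero vector is a convex combination of its rates. A \cms{} with
this property is called \emph{safe}.

In a \emph{bounded-rate multi-mode system} (\bms), the rate of each mode ranges
over a polytope and is chosen anew by an adversary whenever the mode is used.
Fixing one vertex of each polytope gives a \cms, called an \emph{extreme-rate
instance}. The main theorem of Alur, Forejt, Moarref, and
Trivedi~\cite[Theorem~7]{AFMT13} says that the scheduler wins from an interior
state if and only if all these instances are safe. They also show that this is
equivalent to the existence of a \emph{closed} polytope, in which the scheduler
always has a move that stays inside whatever the adversary does.

We prove this theorem from one observation: if each extreme-rate instance has a
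closed polytope, then the Minkowski average of these polytopes is closed for the
whole system.

\begin{example}
Let modes $m_1$ and $m_2$ have rates $(1,0)$ and $(0,1)$, and let $m_3$ allow
every rate on the segment from $(-1,0)$ to $(0,-1)$. Let the safety set be the
triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. There are two extreme-rate
instances. The horizontal side of the triangle is closed for one, and the
vertical side for the other. Neither side is closed for the \bms, and neither is
the triangle. The average of the two sides is the square $[0,\frac12]^2$, and it
is closed: $m_3$ can be used at the top right corner, and $m_1$ or $m_2$ at each
of the other corners.
\end{example}

For a safe instance, the convex hull of the negated rates is closed, because
each of its vertices has a mode leading to the origin. Together with averaging,
this gives the main theorem (Theorem~\ref{thm:main}). Its entire proof is in
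Section~\ref{sec:interior}.

Averaging never leaves a convex set, so it needs no free space around the
starting state. We therefore also obtain a statement for arbitrary starting
states: the scheduler wins if and only if he wins in each extreme-rate instance
(Theorem~\ref{thm:general}). This replaces the traversal of the face lattice
in~\cite[Section~3.2]{AFMT13}, and it drops the assumption made there that the
safety set is a polytope. The winning strategy is positional and uses the same
delay in every round. The determinacy and co-NP completeness theorems
of~\cite{AFMT13} follow. We do not revisit that paper's separate results on two
variables and on discrete schedulability.

We know of three earlier arguments for interior states. The original
one~\cite{AFMT13} restates safety in terms of half-spaces and then shows, using
supporting hyperplanes, that the zonotope of all extreme rates is closed. Bhave
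et al.~\cite{BJKST15} derive schedulability from a reachability algorithm that
stores a coefficient for each extreme rate and cancels coefficients until some
mode no longer contributes. The shortest of the three is due to Le Roux, Pauly,
and Raskin~\cite[Section~4]{LPR17}, in the language of one-sided Minkowski
games. They store one rate and one coefficient per mode and restore an invariant
by a ratio test after each move. A separate hyperplane argument extends the
hypothesis from extreme rates to all rates. The last two arguments produce
strategies with memory, and they confine the play to a ball, which does not
suffice at the boundary. Our proof needs no stored representation, cancellation
step, or separation argument. The price is quantitative: our delay can be
exponentially small in the number of modes, which the cancellation arguments
avoid.

Several ingredients have antecedents. The closest to the averaging lemma is the
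addition of initial credits in multi-dimensional energy games, which shows that
the opponent needs no memory. It is due to Br\'azdil, Jan\v{c}ar, and
Ku\v{c}era~\cite{BJK10}; see also~\cite[Lemma~3]{CDHR10}. Assembling an instance
from one offending rate per mode is a step in both~\cite{AFMT13}
and~\cite{BJKST15}. The closedness of the negated convex hull is akin to the
identity $B+n\conv B=(n+1)\conv B$ for $B\subseteq\Real^n$, used
in~\cite{LPR17}. Proposition~\ref{prop:vertices} and the hardness reduction come
from~\cite{AFMT13}, and Lemma~\ref{lem:ptime} from~\cite{ATW12}. We prove each
of these where we use it.

\section{Problem Definition}

\textbf{Convexity.} We write $\conv X$ for the convex hull of
$X\subseteq\Real^n$. A \emph{polytope} is the convex hull of a nonempty finite
set, and may have empty interior. Sums and scalar multiples of sets are taken
pointwise. Since $\conv X+\conv Y=\conv(X+Y)$, a sum of polytopes is a polytope.

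\subsection{Multi-Mode Systems}

\begin{definition}[Multi-Mode Systems]
A multi-mode system $\Hh=(M,n,\Rr)$ consists of a finite nonempty set $M$ of
modes, a dimension $n$, and a nonempty set $\Rr(m)\subseteq\Real^n$ of rates for
each $m\in M$.
\end{definition}

Throughout, $S\subseteq\Real^n$ is a bounded convex \emph{safety set} and
$x_0\in S$ is the \emph{starting state}. In round $j\ge1$ the scheduler picks a
mode $m_j$ and a delay $t_j>0$. The environment then picks $r_j\in\Rr(m_j)$, and
the state becomes $x_j=x_{j-1}+t_jr_j$. The resulting \emph{run} is
\emph{$S$-safe} if all $x_j$ lie in $S$; by convexity, so do the segments
between them. It is \emph{non-Zeno} if $\sum_jt_j=\infty$. The scheduler wins
the runs that have both properties, and the environment wins all others.

A \emph{strategy} specifies a player's choices as a function of the history, and
is \emph{winning} if that player wins every run consistent with it. It is
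\emph{positional} if it depends only on the current state and, for the
environment, on the move just proposed.

\begin{definition}[Schedulability]
The system $\Hh$ is \emph{schedulable} for $S$ and $x_0$ if the scheduler has a
winning strategy. The \emph{schedulability problem} asks whether this holds for
given $\Hh$, $S$, and $x_0$.
\end{definition}

\subsection{Bounded-Rate Multi-Mode Systems}

A multi-mode system is a \bms{} if all its rate sets are polytopes, a
\emph{multi-rate} system (\mms) if they are finite, and a \cms{} if they are
singletons. From now on $\Hh$ is a \bms{} or an \mms. Let $V(m)$ be the vertex
set of $\Rr(m)$ in the first case and $\Rr(m)$ itself in the second. In both
cases $V(m)$ is finite and
\[
  V(m)\subseteq\Rr(m)\subseteq\conv V(m).
\]

For a \cms{} $H$ we write $H(m)$ for the rate of mode $m$, and $\conv H$ for the
convex hull of all its rates. We call $H$ an \emph{extreme-rate instance} of
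$\Hh$ if $H(m)\in V(m)$ for all $m\in M$. These instances form a finite set
$\Ee$. A \cms{} $H$ is \emph{safe} if $0\in\conv H$, and $\Hh$ is \emph{safe} if
every $H\in\Ee$ is safe.

The characterizations in the next section will imply the following two results,
which are Theorems~1 and~2 of~\cite{AFMT13}. The first is stated there for
polytopes $S$.

\begin{theorem}[Determinacy]\label{thm:det}
For every bounded convex $S$ and every $x_0\in S$, one of the two players has a
positional winning strategy.
\end{theorem}

\begin{theorem}\label{thm:conp}
With polytopes as safety sets, schedulability is co-NP complete both for \bms{}
and for \mms.
\end{theorem}

\section{Solving Schedulability Games}

We first prove the main theorem, and then remove the assumption that the
starting state is interior.

\subsection{Starting State in the Interior}\label{sec:interior}

\textbf{Scheduling in a Closed Polytope.} Call a polytope $P$
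\emph{$\Hh$-closed} if there is a $\delta>0$ such that
\begin{equation}\label{eq:closed}
  \text{for every $x\in P$ there is a mode $m$ with }
  x+\delta\,\Rr(m)\subseteq P.
\end{equation}
By convexity, every smaller positive $\delta$ then works too. If
$x_0\in P\subseteq S$, the scheduler wins by always playing such a mode for time
$\delta$, and this strategy is positional.

It suffices to check the vertices, so our definition agrees with the one
in~\cite{AFMT13}.

\begin{proposition}[{\cite[Proposition~4]{AFMT13}}]\label{prop:vertices}
Let $P=\conv X$ with $X$ finite. If each $c\in X$ has a mode $m$ and a delay
$t>0$ with $c+t\,\Rr(m)\subseteq P$, then $P$ is $\Hh$-closed.
\end{proposition}

\begin{proof}
Let $t$ be the least of these delays, and write $x\in P$ as a convex combination
of $X$. Some $c\in X$ has weight $\lambda\ge1/|X|$; let $m$ be its mode.
Replacing $c$ by the points of $c+t\,\Rr(m)$ shows that
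$x+\lambda t\,\Rr(m)\subseteq P$. So \eqref{eq:closed} holds with
$\delta=t/|X|$.
\end{proof}

\textbf{Constructing a Closed Polytope.} The next lemma reduces the game to its
one-player instances.

\begin{lemma}[Averaging]\label{lem:average}
Suppose that each $H\in\Ee$ has an $H$-closed polytope $P_H$ with
$x_0\in P_H\subseteq S$. Then
\[
  P=\frac1{|\Ee|}\sum_{H\in\Ee}P_H
\]
is an $\Hh$-closed polytope with $x_0\in P\subseteq S$.
\end{lemma}

\begin{proof}
Clearly $x_0\in P$, and $P\subseteq S$ because $S$ is convex. Take a $\delta>0$
that works for every $P_H$. Fix a point $x=\frac1{|\Ee|}\sum_Hx_H$ of $P$, with
$x_H\in P_H$, and call a vector $r$ \emph{good} if
$x+\frac{\delta}{|\Ee|}r\in P$.

Every instance $H\in\Ee$ has a good rate: choose $m$ with
$x_H+\delta H(m)\in P_H$, and leave the other summands unchanged. Hence some
$V(m)$ consists entirely of good vectors, for otherwise we could pick a vector
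that is not good from each $V(m)$ and obtain an instance with no good rate. The
good vectors form a convex set, so all of $\Rr(m)$ is good. This is
\eqref{eq:closed} with delay $\delta/|\Ee|$.
\end{proof}

For the converse we use the standard fact that bounded motion has average
velocity zero.

\begin{lemma}\label{lem:drift}
If a run of a \cms{} is $S$-safe and non-Zeno, then $0$ lies in the convex hull
of the rates used in that run.
\end{lemma}

\begin{proof}
This hull is compact and contains the vectors $(x_j-x_0)/(t_1+\dots+t_j)$, which
tend to~$0$.
\end{proof}

We can now prove the main theorem of~\cite{AFMT13}.

\begin{theorem}\label{thm:main}
Let $x_0$ be an interior point of a bounded convex set $S$. The following are
equivalent:
\begin{enumerate}
\item[(i)] $\Hh$ is safe;
\item[(ii)] there is an $\Hh$-closed polytope $P$ with $x_0\in P\subseteq S$;
\item[(iii)] $\Hh$ is schedulable for $S$ and $x_0$.
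\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For $H\in\Ee$, choose $\varepsilon>0$ so small that
\[
  P_H=x_0-\varepsilon\conv H
\]
lies in $S$. Since $H$ is safe, $x_0\in P_H$. Mode $m$ leads from
$x_0-\varepsilon H(m)$ to $x_0$, so $P_H$ is $H$-closed by
Proposition~\ref{prop:vertices}. Now apply Lemma~\ref{lem:average}.

(ii)$\Rightarrow$(iii). Play according to~\eqref{eq:closed}.

(iii)$\Rightarrow$(i). Given $H\in\Ee$, let the environment always answer $m$
with $H(m)$. Against a winning strategy this produces an $S$-safe non-Zeno run
of $H$, so $H$ is safe by Lemma~\ref{lem:drift}.
\end{proof}

Every polytope lies in the interior of some ball. So the theorem also shows that
an $\Hh$-closed polytope exists if and only if $\Hh$ is safe.

\subsection{General Case}

We used an interior starting state only to fit $P_H$ inside $S$. For an
arbitrary starting state, we build $P_H$ from a winning run of $H$.

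\begin{lemma}\label{lem:run}
If a \cms{} $H$ is schedulable for $S$ and $x_0$, then there is an $H$-closed
polytope $P_H$ with $x_0\in P_H\subseteq S$.
\end{lemma}

\begin{proof}
Take an $S$-safe non-Zeno run $x_j=x_{j-1}+t_jr_j$, with $r_j=H(m_j)$. Choose
$k$ so that every rate it uses occurs among $r_1,\dots,r_k$. Put
\[
  y_j=\frac1k\sum_{i=1}^kx_{\min(i,j)}\quad(0\le j\le k),
  \qquad
  z_j=y_k-\frac{t_j}{k}\,r_j\quad(1\le j\le k).
\]
Thus $y_0=x_0$, the point $y_k$ is the mean of $x_1,\dots,x_k$, and $z_j$ is the
same mean with $x_j$ replaced by $x_{j-1}$. All these points lie in $S$. Let
\[
  P_H=\conv\{y_0,\dots,y_{k-1},z_1,\dots,z_k\}.
\]
By Lemma~\ref{lem:drift}, some convex combination $\sum_{j=1}^k\lambda_jr_j$ is
zero. The convex combination of the $z_j$ with weights proportional to
$\lambda_j/t_j$ is then $y_k$, so $y_k\in P_H$. Finally, for $1\le j\le k$, mode
$m_j$ leads from $y_{j-1}$ to $y_j$ in time $(k-j+1)t_j/k$, and from $z_j$ to
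$y_k$ in time $t_j/k$. So $P_H$ is $H$-closed by
Proposition~\ref{prop:vertices}.
\end{proof}

\begin{theorem}\label{thm:general}
Let $S$ be bounded and convex, and let $x_0\in S$. If every $H\in\Ee$ is
schedulable for $S$ and $x_0$, then the scheduler has a positional winning
strategy in $\Hh$ with constant delay. Otherwise the environment wins by fixing
one extreme rate for each mode.
\end{theorem}

\begin{proof}
In the first case, Lemmas~\ref{lem:run} and~\ref{lem:average} give an
$\Hh$-closed polytope $P$ with $x_0\in P\subseteq S$, and the scheduler plays
according to~\eqref{eq:closed}. In the second case, some $H\in\Ee$ has no
$S$-safe non-Zeno run from $x_0$, and the environment wins by always answering
$m$ with $H(m)$.
\end{proof}

Both strategies are positional, which proves Theorem~\ref{thm:det}.

\section{Complexity}

In this section we prove Theorem~\ref{thm:conp}. All inputs are rational. The
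safety set is a polytope given by inequalities $a_i\cdot x\le b_i$, and rate
polytopes are given by inequalities or by vertices. We use two textbook
facts~\cite{Sch86}: linear programs can be solved in polynomial time, and the
vertices of a rational polytope have size polynomial in its description.

\begin{lemma}[\cite{ATW12}]\label{lem:ptime}
Schedulability of a \cms{} from any $x_0\in S$ is decidable in polynomial time.
\end{lemma}

\begin{proof}
Start with the set $I$ of indices of the inequalities that are tight at $x_0$.
While some rate $r$ satisfies $a_i\cdot r\le0$ for all $i\in I$, strictly for at
least one, delete from $I$ every $i$ with $a_i\cdot r<0$. When this loop stops,
let $U$ be the set of rates with $a_i\cdot r=0$ for all $i\in I$. We show that
the system is schedulable if and only if $0\in\conv U$, which is a linear
programming test.

Suppose all inequalities in the final set $I$ are tight at the current state, as
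they are at $x_0$. A step that stays in $S$ has a rate $r$ with $a_i\cdot r\le0$
for all $i\in I$. Since the loop has stopped, $r\in U$, and these inequalities
remain tight. So an $S$-safe run uses only rates in $U$. If it is non-Zeno, then
$0\in\conv U$ by Lemma~\ref{lem:drift}.

Conversely, let $0\in\conv U$. Following the rates selected by the loop, each
for a sufficiently short time, leads within $S$ to a state $y$ at which exactly
the inequalities in $I$ are tight. For small $\varepsilon>0$ the polytope
$y-\varepsilon\conv U$ lies in $S$ and contains $y$. It is closed for the \cms{}
by Proposition~\ref{prop:vertices}, since rate $r$ leads from $y-\varepsilon r$
to $y$. So the scheduler wins.
\end{proof}

\begin{proposition}
Schedulability of \bms{} and of \mms{} is in co-NP.
\end{proposition}

\begin{proof}
A certificate of non-schedulability is a choice of rates $H(m)\in\Rr(m)$ such
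that the \cms{} $H$ is not schedulable. Given such a choice, the environment
wins by playing it. By Theorem~\ref{thm:general}, every non-schedulable system
has a certificate in $\Ee$, and hence one of polynomial size. It can be checked
in polynomial time by linear programming and Lemma~\ref{lem:ptime}.
\end{proof}

\begin{proposition}[\cite{AFMT13}]
Schedulability of \bms{} and of \mms{} is co-NP hard.
\end{proposition}

\begin{proof}
Given a 3-CNF formula in $n$ variables, represent the $i$-th variable by the
unit vector $e_i$ and its negation by $-e_i$. Introduce a mode $m$ for each
clause, and let $V(m)$ consist of the vectors of its literals. Put $\Rr(m)=V(m)$
for an \mms, or $\Rr(m)=\conv V(m)$ for a \bms. The latter is a point, segment,
or triangle with vertex set $V(m)$, so either description of it can be computed
in polynomial time. Take $S=[-1,1]^n$ and $x_0=0$.

An extreme-rate instance selects one literal from each clause. If it selects two
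complementary literals, it is safe. If it does not, no coordinate takes both
signs, so no convex combination of its rates vanishes. Thus an unsafe instance
exists exactly when the formula is satisfiable. By Theorem~\ref{thm:main}, the
system is schedulable exactly when the formula is unsatisfiable.
\end{proof}

\section{Conclusion}

The schedulability game on a \bms{} reduces to its extreme-rate instances
because closed polytopes can be averaged. This one step gives the
characterization for interior states, its extension to all states of a bounded
convex set, and positional strategies with constant delay. The argument depends
on the scheduler's freedom to shorten delays, so it does not apply when a clock
period is prescribed in advance.

\begin{thebibliography}{9}

\bibitem{AFMT13}
R.~Alur, V.~Forejt, S.~Moarref, and A.~Trivedi.
Safe schedulability of bounded-rate multi-mode systems.
In \emph{HSCC}, 2013. Numbering refers to arXiv:1302.0745.

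\bibitem{ATW12}
R.~Alur, A.~Trivedi, and D.~Wojtczak.
Optimal scheduling for constant-rate multi-mode systems.
In \emph{HSCC}, 2012.

\bibitem{BJKST15}
D.~Bhave, S.~Jha, S.~N. Krishna, S.~Schewe, and A.~Trivedi.
Bounded-rate multi-mode systems based motion planning.
In \emph{HSCC}, 2015. arXiv:1412.3670.

\bibitem{BJK10}
T.~Br\'azdil, P.~Jan\v{c}ar, and A.~Ku\v{c}era.
Reachability games on extended vector addition systems with states.
In \emph{ICALP}, 2010. arXiv:1002.2557.

\bibitem{CDHR10}
K.~Chatterjee, L.~Doyen, T.~A. Henzinger, and J.-F. Raskin.
Generalized mean-payoff and energy games.
In \emph{FSTTCS}, 2010. Numbering refers to arXiv:1007.1669.

\bibitem{LPR17}
S.~Le~Roux, A.~Pauly, and J.-F. Raskin.
Minkowski games.
In \emph{STACS}, 2017. Numbering refers to arXiv:1609.07048.

\bibitem{NBMP11}
T.~X. Nghiem, M.~Behl, R.~Mangharam, and G.~J. Pappas.
Green scheduling of control systems for peak demand reduction.
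In \emph{IEEE CDC}, 2011.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\end{document}
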